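\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ltwo}{\mathscr{L}^2(\mathbb{G})}


\begin{document}

\title{Saturation, projectivity and finite index for free actions of compact quantum groups, by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent De Commer and Yamashita proved that a free action of a compact quantum group on a unital C$^*$-algebra has finitely generated projective isotypical components and gives rise to Wassermann-type inclusions of finite index. They also proved that freeness is the same as saturation, with or without a unit. We derive all three results from a single averaging argument with the Haar state. No Galois maps, interior tensor products or stabilization theorem are needed.
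\end{abstract}

\emph{Keywords}: compact quantum groups; free actions; saturated actions; Watatani index

AMS \emph{Mathematics Subject Classification}: 46L67, 46L55, 46L08

\section{Introduction}

A free action of a compact group on a compact space behaves like a principal bundle: each representation of the group gives a vector bundle over the quotient. For an action $\alpha$ of a compact quantum group $\G$ on a C$^*$-algebra $A$, two substitutes for freeness are in use.

Following D.A.~Ellwood~\cite{Ell}, the action is called \emph{free} if $\alpha(A)(A\otimes 1)$ spans a dense subspace of $A\otimes C(\G)$. Following M.~Rieffel (see~\cite{Phi}), it is called \emph{saturated} if the fixed point algebra is a full corner of the crossed product. C.~Wahl~\cite{Wah} identified the two notions for compact Lie groups. The general case is the first of three theorems of K.~De Commer and M.~Yamashita~\cite{DY}, which we prove anew in this paper.

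\begin{Theorem}\label{ThmSat}
An action of a compact quantum group on a C$^*$-algebra, unital or not, is free if and only if it is saturated.
\end{Theorem}

The second theorem provides the associated vector bundles. It is the key lemma in the Hopf--Galois characterization of freeness by P.F.~Baum, De Commer and P.M.~Hajac~\cite{BDH}.

\begin{Theorem}\label{ThmProj}
Suppose that $\G$ acts freely on a unital C$^*$-algebra $A$. For every finite dimensional unitary representation $\pi$ of $\G$, the isotypical component $A_\pi$ is a finitely generated projective right $A^{\G}$-module.
\end{Theorem}

The third, which is the main result of~\cite{DY}, brings A.~Wassermann's construction of subfactors~\cite{Was} into the index theory of Y.~Watatani~\cite{Wat}. In~\cite{DY} the index is computed for irreducible $\pi$. The computation below does not need this restriction.

\begin{Theorem}\label{ThmInd}
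Suppose that $\G$ acts freely on a unital C$^*$-algebra $A$, and let $\pi$ be a finite dimensional unitary representation of $\G$. Then
\[
A^{\G}\subseteq (A\otimes B(\mathscr{H}_\pi))^{\G}
\]
is an inclusion of finite index, and its natural conditional expectation has index $\dim_q(\pi)^2$.
\end{Theorem}

The proofs in~\cite{DY} compare three Hilbert module completions of the Galois map. They transfer adjointability between these by a completely bounded Pimsner--Popa estimate, and then appeal to Kasparov's stabilization theorem. The index requires a further computation with two inner products on a bimodule. See~\cite[Section~7]{DC} for a later account of free actions.

Our proofs rest instead on the fact that freeness amounts to each module $A\otimes\mathscr{H}_\pi$ being generated by its invariant vectors. Criteria of this kind are known. For compact groups they go back to C.~Peligrad~\cite[Corollary~3.5]{Pel}. For quantum groups acting on unital algebras, the closest results are those of K.~Schwieger and S.~Wagner~\cite[Theorem~3.2, Lemma~3.3]{SW}, who express freeness by equivariant coisometries, and of S.~Neshveyev and Yamashita~\cite[Proposition~1.3]{NY}, who express it by equivariant Hilbert modules. Both papers rely on~\cite{DY} for finiteness: the first to obtain the coisometries from Ellwood's condition, the second to see that the modules of invariant vectors are finitely generated.

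What we contribute is an argument that runs in the opposite order. The criterion is proved first, by averaging, without a unit, and from a weak $L^2$-form of Ellwood's condition. This $L^2$-form is equivalent to saturation simply because the crossed product consists of compact operators. In the unital case a polar decomposition produces the coisometries, and Theorem~\ref{ThmProj} follows. The columns of the coisometry for the adjoint representation form a quasi-basis, from which the index can be read off. Beyond the Peter--Weyl theory and the definitions, only elementary facts about C$^*$-algebras and Hilbert modules are used. We do not revisit the study in~\cite[Section~3]{DY} of Galois maps for actions that are not free.

Section~\ref{SecPrel} fixes the conventions, and Section~\ref{SecAv} contains the averaging argument. Theorems~\ref{ThmProj} and~\ref{ThmSat} are deduced in Section~\ref{SecFree}, and Theorem~\ref{ThmInd} in Section~\ref{SecInd}.

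\medskip
\noindent\emph{General notations}

\smallskip
\noindent Tensor products of C$^*$-algebras are minimal, $\iota$ is an identity map, and $[\,\cdot\,]$ is the closed linear span. Elements of $A^n$ are columns, so that $y^*z\in A$ and $yz^*\in M_n(A)$ for $y,z\in A^n$. Linear maps are applied to matrices entry by entry. The compact operators on a Hilbert module $\E$ are denoted by $\mathcal{K}(\E)$.

\section{Quantum group actions and their invariant vectors}\label{SecPrel}

\subsection{Compact quantum groups}

The facts in this subsection can be found in~\cite{Wor} or~\cite[Chapter~1]{NT}. Let $(C(\G),\Delta)$ be a compact quantum group. Its Haar state $\varphi$ satisfies $(\iota\otimes\varphi)\Delta=\varphi(\cdot)1=(\varphi\otimes\iota)\Delta$, and is not assumed to be faithful.

A \emph{representation} $\pi$ on $\mathscr{H}_\pi=\C^n$ is a unitary matrix $U\in M_n(C(\G))$ with $\Delta(U_{ij})=\sum_k U_{ik}\otimes U_{kj}$. (The corresponding comodule in~\cite{DY} is $e_i\mapsto\sum_j U_{ij}^*\otimes e_j$.) Every representation is a direct sum of irreducible ones. The entries of all representations span a dense Hopf $^*$-algebra $P(\G)\subseteq C(\G)$, with counit $\varepsilon$ and antipode $S$. The entries of a complete set of inequivalent irreducible representations form a basis of $P(\G)$.

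For irreducible $\pi$ there is a positive invertible matrix $Q_\pi$ such that
\begin{equation}\label{EqOrth}
\varphi(U_{ij}^*U_{kl})=\delta_{jl}\frac{(Q_\pi^{-1})_{ki}}{\dim_q(\pi)},\qquad \dim_q(\pi)=\Tr(Q_\pi)=\Tr(Q_\pi^{-1}).
\end{equation}
Both $Q_\pi$ and $\dim_q(\pi)$ are extended to all representations by direct sums.

Let $\Ltwo$ be the GNS space of $\varphi$, with GNS map $\Lambda_\varphi$. Each $h\in P(\G)$ defines a convolution operator
\[
\hat h\,\Lambda_\varphi(g)=\Lambda_\varphi\big((\iota\otimes\varphi(h\,\cdot\,))\Delta(g)\big).
\]
By the Peter--Weyl theory these operators have finite rank, and their norm closure $C^*(\G)$ is a non-degenerate C$^*$-algebra on $\Ltwo$. Note that $\hat h\Lambda_\varphi(1)=\varphi(h)\Lambda_\varphi(1)$, and that $\hat 1$ is the projection onto $\C\Lambda_\varphi(1)$.

\subsection{Actions and isotypical components}

An \emph{action} of $\G$ on $A$ is an injective $^*$-homomorphism $\alpha\colon A\to A\otimes C(\G)$ with
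\[
(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta)\alpha,\qquad [\alpha(A)(1\otimes C(\G))]=A\otimes C(\G).
\]
We put
\[
B=A^{\G}=\{a\in A\mid \alpha(a)=a\otimes 1\},\qquad F=[\alpha(A)(A\otimes 1)].
\]
Thus the action is free when $F=A\otimes C(\G)$.

Given a representation $\pi$, we let its matrix $U$ multiply matrices over $A\otimes C(\G)$ through the second tensor factor. The induced action on $A\otimes B(\mathscr{H}_\pi)=M_n(A)$ is $x\mapsto U\alpha(x)U^*$. The invariant vectors and the invariant matrices form the spaces
\begin{align*}
X_\pi&=\{z\in A^n\mid \alpha(z)=U^*(z\otimes 1)\},\\
C_\pi&=\{x\in M_n(A)\mid \alpha(x)=U^*(x\otimes 1)U\}=(A\otimes B(\mathscr{H}_\pi))^{\G}.
\end{align*}
The first is denoted $A\mathbin{\Box}\mathscr{H}_\pi$ in~\cite{DY}. The second is a C$^*$-algebra containing $B\otimes 1$. Since $U$ is unitary,
\begin{equation}\label{EqRules}
X_\pi B\subseteq X_\pi,\qquad C_\pi X_\pi\subseteq X_\pi,\qquad X_\pi^*X_\pi\subseteq B,\qquad X_\pi X_\pi^*\subseteq C_\pi.
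\end{equation}
The \emph{isotypical component} $A_\pi\subseteq A$ is the linear span of the entries of the elements of $X_\pi$.

\subsection{The crossed product}

The Hilbert $A$-module $\E=A\otimes\Ltwo$ is the separated completion of $A\otimes C(\G)$ for the inner product $(\iota\otimes\varphi)(x^*y)$. Let $\Lambda\colon A\otimes C(\G)\to\E$ be the canonical map, which is contractive and has dense range. The algebra $A\otimes C(\G)$ acts on $\E$ by left multiplication, and the \emph{crossed product}~\cite{BS} is the C$^*$-algebra of operators on $\E$ given by
\[
A\rtimes\G=[\alpha(A)(1\otimes C^*(\G))].
\]
With $p=1\otimes\hat 1$, the action is \emph{saturated} when the closed ideal
\[
J=[(A\rtimes\G)\,p\,(A\rtimes\G)]
\]
is the whole of $A\rtimes\G$.

\begin{Rem}
In~\cite{DY} the same algebra is represented on $\mathcal{A}\otimes\Ltwo$, where $\mathcal{A}$ is the separated completion of $A$ for $E_B(a^*b)$, with $E_B=(\iota\otimes\varphi)\alpha$. We will not use this representation, but here is the standard reason why it is faithful. Let $\alpha_r$ be $\alpha$ followed by the GNS representation in the second factor, and let $W$ be the unitary on $\Ltwo\otimes\Ltwo$ induced by $g\otimes h\mapsto\Delta(h)(g\otimes 1)$. Then $(\alpha_r\otimes\iota)(x)=W_{23}x_{13}W_{23}^*$ for $x\in A\rtimes\G$, since $W$ implements $\Delta$ and commutes with $1\otimes C^*(\G)$. If $x$ vanishes on $\mathcal{A}\otimes\Ltwo$, then $(E_B\otimes\iota)(x^*x)=0$. As $\varphi$ is faithful on the GNS image of $C(\G)$, this gives $(\alpha_r\otimes\iota)(x)=0$, and so $x=0$.
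\end{Rem}

\section{Averaging against a representation}\label{SecAv}

The averaging formula in the next proof is the usual way of producing invariant vectors; it also appears in the proof of~\cite[Lemma~5.5]{DY}. We use that it is bounded for the norm of $\E$ and that it is $A$-linear.

\begin{Prop}\label{PropKey}
For an action of $\G$ on any C$^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[\rm (1)] The action is free.
\item[\rm (2)] $\Lambda(F)$ is dense in $\E$.
\item[\rm (3)] $[X_\pi A]=A^n$ for every $n$ and every $n$-dimensional representation $\pi$.
\end{enumerate}
\end{Prop}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.

\emph{Proof of $(2)\Rightarrow(3)$}. For a column $x\in(A\otimes C(\G))^n$, put
\[
P(x)=(\iota\otimes\varphi)(Ux)\in A^n.
\]
The Schwarz inequality and the unitarity of $U$ give $P(x)^*P(x)\leq(\iota\otimes\varphi)(x^*x)$. So $P$ induces a contraction $\E^n\to A^n$. It is surjective, because $P(U^*(w\otimes 1))=w$ for $w\in A^n$. By (2), the subspace $P(F^n)$ is therefore dense in $A^n$.

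Now $F^n$ is the closed span of the columns $\alpha(w)(a\otimes 1)$ with $w\in A^n$ and $a\in A$, and $P$ maps such a column to $za$, where $z=P(\alpha(w))$. It remains to see that $z\in X_\pi$. Write $U_2$ and $U_3$ for the copies of $U$ in the second and third factors of $A\otimes C(\G)\otimes C(\G)$. Then
\begin{align*}
U\alpha(z)&=(\iota\otimes\iota\otimes\varphi)\big(U_2U_3\,(\alpha\otimes\iota)\alpha(w)\big)\\
&=(\iota\otimes\iota\otimes\varphi)(\iota\otimes\Delta)\big(U\alpha(w)\big)=z\otimes 1,
\end{align*}
by the coaction property and the invariance of $\varphi$.

\emph{Proof of $(3)\Rightarrow(1)$}. For $z\in X_\pi$ and $a\in A$ we have
\[
U^*(za\otimes 1)=\alpha(z)(a\otimes 1)\in F^n.
\]
By (3), it follows that $U^*(w\otimes 1)\in F^n$ for all $w\in A^n$. So $F$ contains $a\otimes U_{ij}^*$ for all $a\in A$, all $\pi$ and all $i,j$. These elements span a dense subspace of $A\otimes C(\G)$.
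\end{proof}

In the presence of a unit, condition (3) can be made exact. The result is the coisometry of~\cite[Lemma~3.3]{SW}.

\begin{Cor}\label{CorFrame}
Let $\G$ act freely on a unital C$^*$-algebra $A$, and let $\pi$ be an $n$-dimensional representation. Then there are $z_1,\dots,z_m\in X_\pi$ such that
\[
\sum_{k=1}^m z_kz_k^*=1\quad\text{in }M_n(A).
\]
\end{Cor}

\begin{proof}
Approximate the columns of the identity matrix by means of Proposition~\ref{PropKey}(3). This gives a matrix $y\in M_{n,m}(A)$ with columns $y_1,\dots,y_m\in X_\pi$, and a matrix $a\in M_{m,n}(A)$, such that $\|1-ya\|<1$. Then $r=a(ya)^{-1}$ is a right inverse of $y$, so
\[
1=yrr^*y^*\leq\|r\|^2\,yy^*.
\]
Thus $c=yy^*=\sum_k y_ky_k^*$ is invertible. By~\eqref{EqRules}, $c$ lies in the unital C$^*$-algebra $C_\pi$, and the columns $z_k=c^{-1/2}y_k$ lie in $X_\pi$. They satisfy $\sum_k z_kz_k^*=c^{-1/2}cc^{-1/2}=1$.
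\end{proof}

\section{Projectivity and saturation of free actions}\label{SecFree}

\begin{Theorem}[Theorem~\ref{ThmProj}]
If $A$ is unital and the action is free, then $X_\pi$ and $A_\pi$ are finitely generated projective right $B$-modules for every representation $\pi$.
\end{Theorem}

\begin{proof}
Take $z_1,\dots,z_m$ as in Corollary~\ref{CorFrame}. By~\eqref{EqRules} we have right $B$-module maps
\[
X_\pi\to B^m,\quad z\mapsto(z_k^*z)_k,\qquad\qquad B^m\to X_\pi,\quad (b_k)_k\mapsto\sum_k z_kb_k.
\]
Their composition is the identity of $X_\pi$, so $X_\pi$ is a direct summand of $B^m$.

Let $\pi_1,\dots,\pi_s$ be the distinct irreducible constituents of $\pi$, with matrices $U^t$ of size $n_t$. Then $A_\pi=\sum_t A_{\pi_t}$. Hence the right $B$-module map
\[
\bigoplus_{t=1}^s (X_{\pi_t})^{n_t}\to A_\pi,\qquad (z^{t,i})_{t,i}\mapsto\sum_{t,i}(z^{t,i})_i,
\]
is surjective. Applying $\alpha$ to the sum on the right gives $\sum_{t,i,j}(z^{t,i})_j\otimes(U^t_{ji})^*$. As the $U^t_{ji}$ are linearly independent, the map is also injective. So $A_\pi$ is a finite direct sum of finitely generated projective modules.
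\end{proof}

We now drop the assumption that $A$ is unital. The next proof uses that the crossed product lies in $\mathcal{K}(\E)$, a standard fact which is also basic to Wahl's treatment of compact Lie groups~\cite{Wah}.

\begin{Theorem}[Theorem~\ref{ThmSat}]
The action is saturated if and only if it is free.
\end{Theorem}

\begin{proof}
Both $\alpha(A)$ and $1\otimes C^*(\G)$ act non-degenerately on $\E$, so $[(A\rtimes\G)\E]=\E$. Moreover $p\E=\Lambda(A\otimes 1)$, and each $1\otimes\hat h$ acts on this subspace as the scalar $\varphi(h)$. Therefore
\begin{equation}\label{EqJE}
[J\E]=[(A\rtimes\G)p\E]=[\alpha(A)\Lambda(A\otimes 1)]=[\Lambda(F)].
\end{equation}

If the action is saturated, the left hand side is $\E$, and the action is free by Proposition~\ref{PropKey}.

Conversely, if the action is free, then~\eqref{EqJE} gives $[J\E]=\E$. A contractive approximate unit $(e_\nu)$ of $J$ then satisfies $e_\nu\xi\to\xi$ for every $\xi\in\E$. It follows that $e_\nu T\to T$ in norm for every rank one operator $T$, and hence for every $T\in\mathcal{K}(\E)$. Since $C^*(\G)$ consists of compact operators,
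\[
A\rtimes\G\subseteq A\otimes\mathcal{K}(\Ltwo)=\mathcal{K}(\E).
\]
So every $T\in A\rtimes\G$ is the norm limit of the elements $e_\nu T\in J$.
\end{proof}

\section{The index of Wassermann-type inclusions}\label{SecInd}

Let $E\colon C\to B$ be a conditional expectation for a unital inclusion of C$^*$-algebras. In the terminology of~\cite{Wat}, a \emph{quasi-basis} for $E$ is a finite family of pairs $(v_k,w_k)$ in $C$ with
\[
\sum_k v_kE(w_kx)=x=\sum_k E(xv_k)w_k\qquad(x\in C).
\]
The inclusion has \emph{finite index} if some $E$ admits a quasi-basis. In that case $\Index(E)=\sum_k v_kw_k$, which is independent of the quasi-basis.

Fix a representation $\pi$ with matrix $U$, and abbreviate $Q=Q_\pi$ and $d=\dim_q(\pi)$. On $M_n=B(\mathscr{H}_\pi)$ we have a left coaction and a faithful state,
\[
\Ad\colon M_n\to C(\G)\otimes M_n,\quad \Ad(x)=U^*(1\otimes x)U,\qquad\quad \theta_\pi(x)=d^{-1}\Tr(Q^{-1}x).
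\]
The \emph{natural conditional expectation} of Theorem~\ref{ThmInd} is the restriction of $\iota\otimes\theta_\pi$ to $C_\pi$. The following lemma records the standard fact that $\Ad$ is a unitary representation for the inner product given by $\theta_\pi$.

\begin{Lem}\label{LemAd}
The state $\theta_\pi$ is invariant, that is, $(\iota\otimes\theta_\pi)\Ad=\theta_\pi(\cdot)1$. If $f_1,\dots,f_N$ is an orthonormal basis of $M_n$ for the inner product $\theta_\pi(x^*y)$, then the matrix $V$ defined by $\Ad(f_i)=\sum_j V_{ij}^*\otimes f_j$ is a representation of $\G$.
\end{Lem}

\begin{proof}
For irreducible $\pi$, the relations~\eqref{EqOrth} say that $(\varphi\otimes\iota)\Ad(x)=\theta_\pi(x)1$. Applying $\iota\otimes\varphi\otimes\iota$ to $(\iota\otimes\Ad)\Ad=(\Delta\otimes\iota)\Ad$ then gives invariance, and applying any other invariant state shows that it equals $\theta_\pi$. In general we may take $U$ block diagonal with irreducible blocks. Then $\theta_\pi$ is a convex combination of the invariant states of the diagonal blocks, so it is again invariant.

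The coaction property of $\Ad$ gives $\Delta(V_{ij})=\sum_k V_{ik}\otimes V_{kj}$, and invariance gives
\[
(VV^*)_{ij}=(\iota\otimes\theta_\pi)\Ad(f_i^*f_j)=\delta_{ij}1.
\]
The entries of $V$ lie in $P(\G)$ and $\varepsilon(V)=1$, so $V$ is invertible, with inverse $S(V)$. Hence $V$ is unitary.
\end{proof}

The idea of the last proof is familiar from non-degenerate commuting squares of von Neumann algebras~\cite{Pop}: a basis for $B\subseteq C_\pi$ is also a basis for $A\subseteq A\otimes M_n$, whose index is that of $\C\subseteq M_n$. Here this is checked by a direct calculation.

\begin{Theorem}[Theorem~\ref{ThmInd}]
If $A$ is unital and the action is free, then $\iota\otimes\theta_\pi$ restricts to a conditional expectation $E\colon C_\pi\to B$. It admits a quasi-basis, and $\Index(E)=d^2\,1$.
\end{Theorem}

\begin{proof}
The elements $d^{1/2}e_{rs}Q^{1/2}$, where the $e_{rs}$ are the matrix units, form an orthonormal basis of $M_n$ for $\theta_\pi(x^*y)$. List them as $f_1,\dots,f_N$, and note that
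\begin{equation}\label{EqSum}
\sum_i f_if_i^*=d\sum_{r,s}e_{rs}Qe_{sr}=d\Tr(Q)\,1=d^2\,1.
\end{equation}
Let $\rho$ be the representation with matrix $V$ from Lemma~\ref{LemAd}.

For $x=\sum_i x_i\otimes f_i\in A\otimes M_n$, write $\underline{x}\in A^N$ for the column $(x_i)_i$. The condition $x\in C_\pi$ means that $(\alpha\otimes\iota)(x)=(\iota\otimes\Ad)(x)$, that is, $\alpha(x_j)=\sum_i x_i\otimes V_{ij}^*$ for all $j$. So $x\mapsto\underline{x}$ is a right $B$-module isomorphism from $C_\pi$ onto $X_\rho$. By orthonormality and~\eqref{EqRules},
\[
E(x^*y)=\underline{x}^*\underline{y}\in B\qquad(x,y\in C_\pi).
\]
Taking $x=1$ shows that $E$ maps into $B$. Being unital, completely positive and $B$-bimodular, $E$ is a conditional expectation.

By Corollary~\ref{CorFrame} applied to $\rho$, there are $v_1,\dots,v_m\in C_\pi$ with $\sum_k\underline{v_k}\,\underline{v_k}^*=1$ in $M_N(A)$. Multiplying this identity on the right by $\underline{x}$ gives
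\[
x=\sum_k v_kE(v_k^*x)\qquad(x\in C_\pi).
\]
Replacing $x$ by $x^*$ and taking adjoints gives $x=\sum_k E(xv_k)v_k^*$. So the pairs $(v_k,v_k^*)$ form a quasi-basis. Finally, by~\eqref{EqSum},
\[
\Index(E)=\sum_k v_kv_k^*=\sum_{i,j}\Big(\sum_k\underline{v_k}\,\underline{v_k}^*\Big)_{ij}\otimes f_if_j^*=1\otimes\sum_i f_if_i^*=d^2\,1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S.~Baaj and G.~Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{26} (1993), 425--488.

\bibitem{BDH} P.F.~Baum, K.~De Commer and P.M.~Hajac, Free actions of compact quantum groups on unital C$^*$-algebras, \emph{Doc. Math.} \textbf{22} (2017), 825--849; arXiv:1304.2812.

\bibitem{DC} K.~De Commer, Actions of compact quantum groups, lecture notes, arXiv:1604.00159.

\bibitem{DY} K.~De Commer and M.~Yamashita, A construction of finite index C$^*$-algebra inclusions from free actions of compact quantum groups, \emph{Publ. Res. Inst. Math. Sci.} \textbf{49} (2013), 709--735; arXiv:1201.4022.

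\bibitem{Ell} D.A.~Ellwood, A new characterisation of principal actions, \emph{J. Funct. Anal.} \textbf{173} (2000), 49--60.

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

\bibitem{NY} S.~Neshveyev and M.~Yamashita, Categorically Morita equivalent compact quantum groups, \emph{Doc. Math.} \textbf{23} (2018), 2165--2216; arXiv:1704.04729.

\bibitem{Pel} C.~Peligrad, Locally compact group actions on C$^*$-algebras and compact subgroups, \emph{J. Funct. Anal.} \textbf{76} (1988), 126--139.

\bibitem{Phi} N.C.~Phillips, \emph{Equivariant K-theory and freeness of group actions on C$^*$-algebras}, Lecture Notes in Math. 1274, Springer, 1987.

\bibitem{Pop} S.~Popa, Classification of amenable subfactors of type II, \emph{Acta Math.} \textbf{172} (1994), 163--255.

\bibitem{SW} K.~Schwieger and S.~Wagner, Part III, Free actions of compact quantum groups on C$^*$-algebras, \emph{SIGMA} \textbf{13} (2017), 062; arXiv:1701.05895.

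\bibitem{Wah} C.~Wahl, Index theory for actions of compact Lie groups on C$^*$-algebras, \emph{J. Operator Theory} \textbf{63} (2010), 217--242; arXiv:0707.3207.

\bibitem{Was} A.~Wassermann, Coactions and Yang--Baxter equations for ergodic actions and subfactors, in \emph{Operator algebras and applications, Vol.~2}, London Math. Soc. Lecture Note Ser. 136, Cambridge Univ. Press, 1988, 203--236.

\bibitem{Wat} Y.~Watatani, Index for C$^*$-subalgebras, \emph{Mem. Amer. Math. Soc.} \textbf{83} (1990), no.~424.

\bibitem{Wor} S.L.~Woronowicz, Compact quantum groups, in \emph{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998, 845--884.

\end{thebibliography}

\end{document}
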